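\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theointro}{Theorem}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}

\title{Big mapping class groups with hyperbolic actions:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the mapping class group of a connected orientable surface $\Sigma$ of infinite type has a continuous nonelementary action on a hyperbolic space exactly when $\Sigma$ has a nondisplaceable subsurface of finite type. Horbez, Qing and Rafi obtained this equivalence when the endspace is tame and the group is CB-generated. Our argument needs neither assumption.

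Given a nondisplaceable subsurface, we obtain the action and its WWPD elements from a count of arcs, without the theory of projection complexes. When there is none, we rule out such actions using the commutativity of the connected sum, without the structure theory of endspaces.
\end{abstract}

\section*{Introduction}

Let $\Sigma$ be a connected orientable surface of infinite type. When does its mapping class group $\Map(\Sigma)$ act continuously and nonelementarily on a hyperbolic space? The purpose of this paper is to answer this question using little beyond the classical facts on curve graphs of finite-type surfaces.

\subsection*{The classification theorem}

The model is the action of a finite-type mapping class group on the curve graph, whose hyperbolicity is due to Masur and Minsky \cite{MM}. Bavard \cite{Bav} showed that the ray graph plays a similar role for the plane minus a Cantor set. Hyperbolic graphs have since been found for many other families of surfaces; see \cite{BNQR,BNV} for recent examples.

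The general answer involves a notion due to Mann and Rafi \cite{MR} and to Clay, Mangahas and Margalit \cite{CMM}. A connected subsurface $K\subseteq\Sigma$ is \emph{nondisplaceable} if it meets its image under every homeomorphism of $\Sigma$. When $K$ has finite type, a mapping class is \emph{$K$-pseudo-Anosov} if it preserves $K$ up to isotopy and induces a pseudo-Anosov mapping class of its interior.

\begin{theointro}\label{theo:main}
Let $\Sigma$ be a connected orientable surface of infinite type.
\begin{enumerate}
\item For every nondisplaceable subsurface $K\subseteq\Sigma$ of finite type, there is a continuous nonelementary isometric action of $\Map(\Sigma)$ on a hyperbolic graph $\bbX$ in which all $K$-pseudo-Anosov elements are loxodromic and WWPD.
\item If $\Sigma$ has no nondisplaceable subsurface of finite type, then every continuous isometric action of $\Map(\Sigma)$ on a hyperbolic space is elementary.
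\end{enumerate}
\end{theointro}

This is the main theorem of Horbez, Qing and Rafi \cite{HQR}, except that their second statement also assumes that $\Sigma$ has tame endspace and that $\Map(\Sigma)$ is CB-generated. To our knowledge, the removal of these assumptions is new.

Besides basic facts on surfaces and hyperbolic spaces, we quote the hyperbolicity of curve graphs, the WPD property of pseudo-Anosov elements in finite type, and the guessing geodesics criterion, which has a one-page proof \cite{Bow}. These are stated in Section~\ref{sec:background}, and are used only for the first statement.

\subsection*{The proof and its relation to earlier work}

As in \cite{CMM,HQR}, we assemble the curve graphs of the translates of $K$ into a single space. In those papers, one checks the projection axioms by reducing to results on finite-type surfaces, and then applies the construction of Bestvina, Bromberg and Fujiwara \cite{BBF}. That construction starts by perturbing the projection distances, as does its simplification by these authors and Sisto \cite{BBFS}.

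We replace all of this by two observations. The first is that a large projection forces a certain number of arcs to increase (Lemma~\ref{lemma:count}). This is a counting version of Leininger's proof, recorded in \cite{Man}, of the Behrstock inequality \cite{Beh}. It gives at once that inequality, the finiteness of the set of large projections, and the total order on this set. The second is that, for a suitable choice of edges (Definition~\ref{de:graph}), the guessing geodesics criterion applies with the projections left as they are. The order and the paths we use are those of \cite{BBF}, where one also finds the idea of controlling a pair by the pairs that enclose it.

For the second statement, Horbez, Qing and Rafi use the analysis of endspaces in \cite{MR} to reduce to surfaces with exactly two maximal ends. They then build a homomorphism to $\mathbb{Z}^n$ by counting the handles and the ends of certain types that are shifted from one maximal end to the other, following \cite{APV,MR}. Finally they approximate its kernel by elements supported away from these two ends. Tameness and CB generation are used throughout.

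We keep the idea of an abelian quotient whose kernel can be approximated, but we never classify ends. Homeomorphisms that displace larger and larger compact sets have, along a subsequence, an attracting end and a repelling end. On the two-ended ladder surface, for instance, one can take the powers of the shift. In general these ends are not canonical, but this does no harm: the stabilizer of any finite set of ends has coarsely the same orbits as the whole group (Lemma~\ref{lemma:dense}). Instead of counting what is shifted into an end, we record its homeomorphism type. These types form a commutative monoid under connected sum, and this provides the abelian quotient (Lemma~\ref{lemma:flux}).

\paragraph*{Organization of the paper.}
Section~\ref{sec:background} fixes terminology and states the results we quote. Sections~\ref{sec:nondisplaceable} and~\ref{sec:displaceable}, which are independent, prove the first and the second statement of Theorem~\ref{theo:main}.

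\setcounter{tocdepth}{2}
\tableofcontents

\section{General background}\label{sec:background}

\subsection{Surfaces and connected sums}

We fix an orientation of $\Sigma$, which has no boundary. The topology on $\Map(\Sigma)$ comes from the compact-open topology on $\Homeo^+(\Sigma)$. The homeomorphisms that are the identity on a given compact set project to an open subgroup of $\Map(\Sigma)$, and these subgroups form a neighborhood basis of the identity.

A \emph{piece} is a connected closed subset of $\Sigma$ which is a surface with nonempty compact boundary. It is a \emph{subsurface} if none of its boundary curves bounds a disk or a once-punctured disk in $\Sigma$, and it has \emph{finite type} if its fundamental group is finitely generated. Every compact set lies in a subsurface of finite type.\footnote{Our subsurfaces are thus connected, as is $K$ in the construction of \cite{HQR}. Nondisplaceability is also defined in \cite{MR,HQR} for disconnected subsurfaces. A disconnected nondisplaceable subsurface of finite type lies in a connected one, so the dichotomy is the same.}

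For a piece $R$, let $[R]$ be the oriented homeomorphism class of the surface obtained by filling each boundary curve of $R$ with a disk. Classes of connected oriented surfaces form a commutative monoid under connected sum, which we write additively. We use three elementary facts.
\begin{itemize}
\item[(S1)] If a simple closed curve cuts $R$ into two pieces $R_1,R_2$, then $[R]=[R_1]+[R_2]$.
\item[(S2)] If $[R]=[R']$, then every orientation-preserving homeomorphism $\partial R\to\partial R'$ extends to one from $R$ to $R'$. Indeed, any two orientation-preserving embeddings of $k$ disjoint disks in a connected surface differ by an ambient isotopy.
\item[(S3)] Every piece $R$ contains a piece with connected boundary that has the same class and the same ends: fill in $\partial R$, then delete one larger disk containing all the new disks. By (S1), it follows that if $R\subseteq\Int R'$, then $[R']=[R]+s$ for some class $s$.
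\end{itemize}

A \emph{tail} of an end $\zeta$ of $\Sigma$ is a piece with connected boundary having $\zeta$ among its ends. By (S3), every neighborhood of $\zeta$ contains a tail of $\zeta$. If a tail $C$ lies in the interior of $R$, where $R$ is a piece or $\Sigma$, then $R-C:=R\setminus\Int C$ is a piece. A piece \emph{avoids} a set $F$ of ends if none of its ends is in $F$; equivalently, it is disjoint from some tail of each end in $F$.

\subsection{Hyperbolic actions and the WWPD property}

Let $X$ be a hyperbolic space. Thus there is $\delta\ge0$ such that all $x,y,z,w\in X$ satisfy
\begin{equation}\label{eq:four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.
\end{equation}
We write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. A group of isometries fixing three distinct points $p_1,p_2,p_3\in\partial_\infty X$ has bounded orbits: it preserves the function $x\mapsto\max_{i\ne j}(p_i|p_j)_x$, which differs from the distance to a basepoint by a bounded amount.

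An isometric action of a group $G$ on $X$ is \emph{nonelementary} if $G$ contains two loxodromic elements with no common fixed point at infinity. In this case $G$ fixes no point of $\partial_\infty X$, and its limit set has at least three points. A loxodromic element $f$ is \emph{WWPD} if the $G$-orbit of its pair of fixed points $(f^{-\infty},f^{+\infty})$ is a discrete subspace of the space of pairs of distinct points of $\partial_\infty X$. This is the definition used in \cite{HQR}; see \cite[Proposition~2.3]{HM} for equivalent ones.

The guessing geodesics criterion is the following statement.

\begin{prop}[Masur--Schleimer \cite{MS}, Bowditch {\cite[Proposition~3.1]{Bow}}]\label{prop:guess}
Let $\Gamma$ be a graph and let $h\ge0$. Suppose that for all vertices $x,y$ we are given a connected subgraph $\call(x,y)$ containing $x$ and $y$, so that
\begin{enumerate}
\item $\call(x,y)$ has diameter at most $h$ in $\Gamma$ whenever $d(x,y)\le1$, and
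\item $\call(x,y)$ lies in the $h$-neighborhood of $\call(x,z)\cup\call(z,y)$ for all $x,y,z$.
\end{enumerate}
Then $\Gamma$ is hyperbolic.
\end{prop}

\subsection{Graphs of arcs and curves}

Let $Y$ be a connected orientable punctured surface of finite type with $\chi(Y)<0$, other than the thrice-punctured sphere. The vertices of the graph $\cala(Y)$ are the isotopy classes of essential simple closed curves and of essential simple arcs between punctures. As in \cite{PS}, we join two vertices when they have representatives meeting \emph{at most twice}.

The curve graph of $Y$ (the Farey graph, for the once-punctured torus and the four-punctured sphere) is equivariantly quasi-isometric to $\cala(Y)$. This is standard when edges record disjointness \cite{MM2,KP}, and we have only added finitely many orbits of edges.

\begin{theo}[Masur--Minsky \cite{MM}, Bestvina--Fujiwara {\cite[Proposition~11]{BF}}]\label{theo:finite}
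The graph $\cala(Y)$ is connected and hyperbolic. The action of $\Map(Y)$ on it is nonelementary, and all pseudo-Anosov elements are loxodromic and WWPD.
\end{theo}

Bestvina and Fujiwara prove the WPD property, which is stronger \cite[Corollary~2.4]{HM}. In the two Farey cases, the boundary is the set of irrational numbers, and the WWPD property says that the lifts to $\mathbb{H}^2$ of a closed geodesic of the modular surface form a discrete family.

\section{From a nondisplaceable subsurface to a hyperbolic action}\label{sec:nondisplaceable}

In this section we prove the first statement of Theorem~\ref{theo:main}. Let $K$ be a nondisplaceable subsurface of finite type. If its interior is an annulus or a thrice-punctured sphere, there are no $K$-pseudo-Anosov elements, and we are free to enlarge $K$. We may therefore assume that Theorem~\ref{theo:finite} applies to $\Int K$.

\subsection{Subsurface projections}

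Fix a complete hyperbolic metric on $\Sigma$ in which punctures are cusps. After straightening the boundary curves, the interior of a translate of $K$ becomes a component $Y$ of the complement of a geodesic multicurve $\partial Y$, which is the frontier of $Y$. Let $\bbY$ be the set of these open surfaces. We identify it with the $\Map(\Sigma)$-orbit of the isotopy class of $K$, and write $K\in\bbY$.

Let $Y,Z\in\bbY$ be distinct. They intersect, because each contains the image of $K$ under a homeomorphism of $\Sigma$. Also $Y\not\subseteq Z$, because cutting $Z$ along closed geodesics only produces surfaces of lower complexity. As $Y$ is connected, it meets $\partial Z$. The components of $\partial Z\cap Y$ are finitely many disjoint geodesic arcs and curves, all essential in $Y$. They define a nonempty set $\pi_Y(Z)\subseteq\cala(Y)$ of diameter at most $1$. This is the subsurface projection of \cite{MM2}; it does not depend on the metric, and is $\Map(\Sigma)$-equivariant.

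Let $V$ be the disjoint union of the vertex sets of the graphs $\cala(Y)$, for $Y\in\bbY$. For a vertex $x$ of $\cala(X)$, set $\pi_X(x)=\{x\}$, and $\pi_Y(x)=\pi_Y(X)$ if $Y\ne X$. For $a,b\in V\cup(\bbY\setminus\{Y\})$, set
\[
d_Y(a,b)=\diam_{\cala(Y)}\bigl(\pi_Y(a)\cup\pi_Y(b)\bigr).
\]
The function $d_Y$ is symmetric and satisfies the triangle inequality, and $d_Y(a,a)\le1$.

\subsection{Counting arcs}

For a vertex $x$ of $\cala(X)$ and $Y\in\bbY$, let $n_x(Y)$ be the number of components of $\partial X\cap Y$. It vanishes exactly when $Y=X$.

\begin{lemma}\label{lemma:count}
Let $x\in V$, and let $Y,Z\in\bbY$ be distinct. If $d_Y(x,Z)>2$, then $n_x(Y)<n_x(Z)$.
\end{lemma}

\begin{proof}
Say $x\in\cala(X)$. The hypothesis forces $Z\neq X$, so the case $Y=X$ is clear. Suppose $Y\ne X$. Some $b\in\pi_Y(Z)$ is at distance at least $3$ from an element of $\pi_Y(X)$, hence at distance at least $2$ from all of them. So every component of $\partial X\cap Y$ crosses $\partial Z$ at least three times. Every point where $\partial X$ crosses $\partial Z$ is an endpoint of an arc of $\partial X\cap Z$. Therefore $0<3n_x(Y)\le2n_x(Z)$.
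\end{proof}

The conclusion cannot hold for both $(Y,Z)$ and $(Z,Y)$, which gives the Behrstock inequality:
\begin{equation}\label{eq:behrstock}
d_Y(x,Z)>2\quad\Longrightarrow\quad d_Z(x,Y)\le2.
\end{equation}

Given $x,y\in V$, we define their set of \emph{corners} by
\[
\Cor(x,y)=\bigl\{v\in V \bigm| \min\{d_W(v,x),d_W(v,y)\}\le2\text{ for all }W\in\bbY\bigr\}.
\]
It contains $x$ and $y$, and the triangle inequality gives
\begin{equation}\label{eq:corner}
d_W(u,v)\le d_W(x,y)+4\qquad\text{for all }u,v\in\Cor(x,y)\text{ and }W\in\bbY.
\end{equation}

\begin{lemma}\label{lemma:order}
Let $x,y\in V$, and let $\bbY(x,y)=\{Y\in\bbY\mid d_Y(x,y)>4\}$.
\begin{enumerate}
\item If $Y\in\bbY(x,y)$, then $\pi_Y(x)\cup\pi_Y(y)\subseteq\Cor(x,y)$.
\item The set $\bbY(x,y)$ is finite, and has a total order such that $d_Z(x,Y)\le2$ and $d_Y(y,Z)\le2$ whenever $Y<Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
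Let $v\in\pi_Y(x)\cup\pi_Y(y)$. The corner condition is clear for $W=Y$. If $W\ne Y$, then one of $d_Y(x,W)$ and $d_Y(y,W)$ exceeds $2$. By \eqref{eq:behrstock}, one of $d_W(x,Y)$ and $d_W(y,Y)$ is at most $2$. As $\pi_W(v)=\pi_W(Y)$, this proves the first assertion.

Let $Y,Z\in\bbY(x,y)$ be distinct, with $n_x(Y)\le n_x(Z)$. Lemma~\ref{lemma:count} gives $d_Z(x,Y)\le2$. Hence $d_Z(y,Y)>2$, and \eqref{eq:behrstock} gives $d_Y(y,Z)\le2$. Hence $d_Y(x,Z)>2$, and so $n_x(Y)<n_x(Z)$. Thus $n_x$ is injective on $\bbY(x,y)$ and defines the required order. Finally, if $y\in\cala(X')$, then Lemma~\ref{lemma:count} bounds $n_x$ by $n_x(X')$ on $\bbY(x,y)$, so this set is finite.
\end{proof}

\subsection{A hyperbolic graph}

\begin{de}\label{de:graph}
A pair $(x,y)\in V^2$ is \emph{short} if $d_Y(x,y)\le20$ for all $Y\in\bbY$. The graph $\bbX$ has vertex set $V$, and two distinct vertices are adjacent if both are corners of one short pair.
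\end{de}

The two members of a short pair are equal or adjacent. In particular every $\cala(Y)$ is a subgraph of $\bbX$. In the other direction, \eqref{eq:corner} shows that
\begin{equation}\label{eq:lipschitz}
d_Y(u,v)\le24\,d_\bbX(u,v)\qquad\text{for all distinct }u,v\in V\text{ and all }Y\in\bbY.
\end{equation}

\begin{prop}\label{prop:hyperbolic}
The graph $\bbX$ is connected and hyperbolic.
\end{prop}

\begin{proof}
We construct paths $\call(x,y)$ and check the two conditions of Proposition~\ref{prop:guess}.

\medskip\noindent\textbf{Step 1: The paths.}
Let $Y_1<\dots<Y_n$ be the elements of $\bbY(x,y)$ with $d_{Y_i}(x,y)>8$; possibly $n=0$. Choose vertices
\[
p_0=x,\qquad p_{2i-1}\in\pi_{Y_i}(x),\qquad p_{2i}\in\pi_{Y_i}(y),\qquad p_{2n+1}=y,
\]
and a geodesic $\gamma_i$ of $\cala(Y_i)$ from $p_{2i-1}$ to $p_{2i}$. Call the segment $\gamma_i$ \emph{long} if $d_{Y_i}(x,y)>16$. By Lemma~\ref{lemma:order}, all the $p_j$ lie in $\Cor(x,y)$, and
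\[
d_{Y_i}(p_j,x)\le2\ \text{ if }j<2i,\qquad d_{Y_i}(p_j,y)\le2\ \text{ if }j\ge2i.
\]

For $j\le k$, we claim that $(p_j,p_k)$ is short unless there is a long segment $\gamma_i$ with $j<2i\le k$. Indeed, if $d_W(p_j,p_k)>20$, then $d_W(x,y)>16$ by \eqref{eq:corner}. So $W=Y_i$ with $\gamma_i$ long, and the last display forces $j<2i\le k$.

In particular $p_{2i}$ and $p_{2i+1}$ are equal or adjacent for $0\le i\le n$. These edges and the segments $\gamma_i$ form a path $\call(x,y)$ from $x$ to $y$, so $\bbX$ is connected. The claim also shows that each $p_k$ is within distance $1$ of the last long segment $\gamma_i$ with $2i\le k$, or of $x$ if there is none. Hence $\call(x,y)$ lies in the $17$-neighborhood of the union of $\{x\}$ and the long segments.

\medskip\noindent\textbf{Step 2: Nearby endpoints.}
Suppose $d_\bbX(u,v)\le1$, so that $u,v\in\Cor(x,y)$ for some short pair $(x,y)$. If $\call(u,v)$ has a segment $\gamma$ in $\cala(Y)$, then $d_Y(u,v)>8$, so $d_Y(x,y)>4$ by \eqref{eq:corner}. By Lemma~\ref{lemma:order}, any $a\in\pi_Y(x)$ is a corner of $(x,y)$, and so $d_\bbX(u,a)\le1$. Every vertex of $\gamma$ is within distance $d_Y(x,u)+d_Y(u,v)\le48$ of $a$. Thus $\call(u,v)$ lies in the ball of radius $49$ about $u$.

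\medskip\noindent\textbf{Step 3: Thin triangles.}
Let $x,y,z\in V$. By Step~1, it is enough to show that a long segment $\gamma\subseteq\cala(Y)$ of $\call(x,y)$ lies uniformly close to $\call(x,z)\cup\call(z,y)$.

Choose a geodesic $\alpha$ of $\cala(Y)$ from a point of $\pi_Y(x)$ to a point of $\pi_Y(z)$. If $d_Y(x,z)>8$, we take the segment of $\call(x,z)$; otherwise $\alpha$ has length at most $8$. Choose $\beta$ in the same way for $(z,y)$. The geodesics $\alpha,\beta,\gamma$ form a triangle up to gaps of size at most $1$, in a graph isomorphic to the hyperbolic graph $\cala(K)$. So $\gamma$ lies uniformly close to $\alpha\cup\beta$. Since $d_Y(x,y)>16$, at least one of $\alpha,\beta$ is contained in $\call(x,z)\cup\call(z,y)$. If the other is not, it lies in the $9$-neighborhood of the first.
\end{proof}

\subsection{Dynamics of the action}

\begin{proof}[Proof of the first statement of Theorem~\ref{theo:main}]
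The group $\Map(\Sigma)$ acts by automorphisms on the hyperbolic graph $\bbX$. A homeomorphism which is the identity on the complement in $K$ of small neighborhoods of its punctures acts trivially on $\cala(K)$. Vertex stabilizers are therefore open, and the action is continuous.

By \eqref{eq:lipschitz}, the inclusion $\cala(K)\subseteq\bbX$ is a quasi-isometric embedding, so it induces a topological embedding of boundaries. It is equivariant under the stabilizer of $K$, whose image in $\Map(\Int K)$ contains the finite-index subgroup fixing every puncture. By Theorem~\ref{theo:finite}, the action on $\bbX$ is nonelementary and every $K$-pseudo-Anosov element $f$ is loxodromic.

To prove that $f$ is WWPD, suppose that $g_n(f^{-\infty},f^{+\infty})$ converges to $(f^{-\infty},f^{+\infty})$, with $g_n\in\Map(\Sigma)$. We must show that this sequence is eventually constant. Let $\ell\subseteq\cala(K)$ be the $\langle f\rangle$-orbit of a vertex. The $g_n\ell$ are uniform quasigeodesics of $\bbX$ whose endpoints converge to those of $\ell$. So there is $D$ such that each point of $\ell$ is within distance $D$ of $g_n\ell$ for all large $n$. Pick $u,v\in\ell$ with $d_K(u,v)>48D+1$. By \eqref{eq:lipschitz}, for large $n$ there are $u',v'\in g_n\ell\subseteq\cala(g_nK)$ with $d_K(u',v')>1$. This forces $g_nK=K$, since otherwise $\pi_K(u')=\pi_K(v')=\pi_K(g_nK)$. The convergence therefore takes place within one $\Map(\Int K)$-orbit of pairs of points of $\partial_\infty\cala(K)$, and this orbit is discrete by Theorem~\ref{theo:finite}.
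\end{proof}

\section{Surfaces whose finite-type subsurfaces are all displaceable}\label{sec:displaceable}

We now prove the second statement of Theorem~\ref{theo:main}. Throughout this section $\Sigma$ has no nondisplaceable subsurface of finite type, so every compact set is disjoint from one of its images under $\Homeo(\Sigma)$. We work in the group $G=\Homeo^+(\Sigma)$, and a \emph{translate} is an image under an element of $G$.

\subsection{An attracting end and a repelling end}

The sequence in the next lemma behaves like the powers of a translation in the sense of Schaffer-Cohen \cite{SC}.

\begin{lemma}\label{lemma:ns}
There are ends $\xi,\eta$ and a sequence $(g_n)$ in $G$ with the following properties.
\begin{enumerate}
\item If $R$ is a piece avoiding $\eta$ and $A$ is a tail of $\xi$, then $g_nR\subseteq\Int A$ for all large $n$. The same holds with $(\xi,\eta,g_n)$ replaced by $(\eta,\xi,g_n^{-1})$.
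\item Either $\xi\ne\eta$, or $\xi=\eta$ is fixed by $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\Sigma_n)$ be an exhaustion of $\Sigma$ by compact pieces containing a point $p$, and choose homeomorphisms $g_n$ with $g_n\Sigma_n\cap\Sigma_n=\emptyset$. The points $g_np$ and $g_n^{-1}p$ lie outside $\Sigma_n$. After passing to a subsequence, they converge to ends $\xi$ and $\eta$, respectively.

Given $R$ and $A$, choose a tail $B$ of $\eta$ disjoint from $R\cup\{p\}$. For large $n$, we have $\partial A\cup\partial B\subseteq\Sigma_n$, $g_np\in A$ and $g_n^{-1}p\in B$. The connected set $g_n^{-1}\Sigma_n$ meets $B$ and misses $\partial B$, so it lies in $\Int B$. Hence the connected set $g_n(\Sigma-B)$ misses $\Sigma_n$, and in particular $\partial A$. It contains $g_np$, so it lies in $\Int A$. As $R\subseteq\Sigma-B$, this and the symmetric argument prove the first property.

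This property persists if we replace $(\xi,\eta,g_n)$ by $(r\xi,\eta,rg_n)$ for a fixed homeomorphism $r$. If infinitely many $g_n$ reverse the orientation, we keep only those and take $r$ to be one of them. We may thus assume that all $g_n$ lie in $G$. If $\xi=\eta$ and some $r\in G$ moves this end, a second replacement gives $\xi\ne\eta$.
\end{proof}

We fix $\xi$, $\eta$ and $(g_n)$ from now on.

\begin{lemma}\label{lemma:absorb}
Let $R$ be a piece avoiding $\{\xi,\eta\}$, and let $C$ be a tail of an end $\zeta\in G\xi\cup G\eta$. Then there is a tail $C'\subseteq\Int C$ of $\zeta$ such that $[C-C']=[R]+s$ for some class $s$.
\end{lemma}

\begin{proof}
By (S3), it suffices to find a translate of $R$ in $\Int C$ that avoids $\zeta$, and to take $C'$ disjoint from it. Translating $C$ and using the symmetry between $\xi$ and $\eta$, we may assume $\zeta=\xi$.

If $\xi=\eta$, this end is fixed by $G$, and $g_nR$ works for large $n$. If $\xi\ne\eta$, choose a tail of $\xi$ that avoids $\eta$ and is disjoint from $R$. It contains a translate $R'$ of $R$ by Lemma~\ref{lemma:ns}. For large $n$, both $g_nR$ and $g_nR'$ lie in $\Int C$. They are disjoint, so one of them avoids $\xi$.
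\end{proof}

\subsection{Stabilizers of finite sets of ends}

Let $K$ be a compact piece, and let $F$ be a finite set of ends with $\{\xi,\eta\}\subseteq F\subseteq G\xi\cup G\eta$. We consider three subgroups of $G$:
\begin{align*}
U&=\{g\mid g\text{ is the identity on }K\},\\
P&=\{g\mid g\text{ fixes each end in }F\},\\
H&=\{g\mid g\text{ is the identity on some tail of each end in }F\}.
\end{align*}
The group $H$ plays the role of the horizontally bounded mapping classes of \cite{HQR}.

\begin{lemma}\label{lemma:dense}
There is a finite set $T\subseteq G$ such that $G=PTU$.
\end{lemma}

\begin{proof}
Call two ends \emph{similar} if they are in the same $G$-orbit and in the same component of $\Sigma\setminus K$. Two distinct similar ends $\zeta$ and $g\zeta$ can be exchanged by an element of $U$ that fixes any given finite set $S$ of other ends, by the following standard construction. Take a tail $A$ of $\zeta$ so small that $A$ and $gA$ avoid $S$ and are disjoint from each other and from $K$. Join them by an arc in $\Sigma\setminus K$. A regular neighborhood of the union consists of $A$, $gA$ and a compact pair of pants. Apply $g$ on $A$, $g^{-1}$ on $gA$ and the identity outside this neighborhood, and extend over the pair of pants by (S2).

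Composing such transpositions, we see that any bijection between finite sets of ends that sends each end to a similar one is induced by an element of $U$. Hence the $U$-orbit of the tuple $(g\zeta)_{\zeta\in F}$, for $g\in G$, depends only on which component of $\Sigma\setminus K$ contains each entry. There are finitely many components, so $U$ has finitely many orbits on $G/P$. The lemma follows by taking inverses.
\end{proof}

\begin{lemma}\label{lemma:flux}
The commutator subgroup $[P,P]$ is contained in $HU$.
\end{lemma}

\begin{proof}
Let $M$ be the commutative monoid generated by the classes of pieces avoiding $F$, and let $\Lambda$ be its Grothendieck group. Thus $\Lambda$ is abelian, and $a,b\in M$ have the same image in $\Lambda$ exactly when $a+s=b+s$ for some $s\in M$.

Fix $\zeta\in F$. Given two tails $A,B$ of $\zeta$ that avoid $F\setminus\{\zeta\}$, choose a tail $C\subseteq\Int A\cap\Int B$ of $\zeta$ and set
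\[
\varphi(A,B)=[A-C]-[B-C]\in\Lambda.
\]
By (S1), replacing $C$ by a tail $C'\subseteq\Int C$ adds $[C-C']$ to both terms, so $\varphi(A,B)$ does not depend on $C$. It follows that $\varphi$ is $P$-invariant and that $\varphi(A,B)+\varphi(B,B')=\varphi(A,B')$. Therefore $f\mapsto\varphi(A,fA)$ is a homomorphism from $P$ to $\Lambda$.

Let $f\in[P,P]$. As $\Lambda$ is abelian, we have $\varphi(A,fA)=0$. This means that
\[
[A-C]+s=[fA-C]+s,\qquad\text{where }s=[R_1]+\dots+[R_k]
\]
for some pieces $R_i$ avoiding $F$. Applying Lemma~\ref{lemma:absorb} to $R_1,\dots,R_k$ in turn, we find a tail $C'\subseteq\Int C$ of $\zeta$ such that $[C-C']=s+s'$ for some class $s'$. Adding $s'$ to both sides gives $[A-C']=[fA-C']$ as homeomorphism classes. By (S2), there is a homeomorphism $A\to fA$ which agrees with $f$ on $\partial A$ and is the identity on $C'$.

Now choose tails $A_\zeta$ of the ends $\zeta\in F$, disjoint from each other and from $K$. Replace $f$ on each $A_\zeta$ by the homeomorphism $A_\zeta\to fA_\zeta$ just constructed. The result is an element $h\in H$ that agrees with $f$ on $K$, so $f\in hU$.
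\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of the second statement of Theorem~\ref{theo:main}]
Suppose that $\Map(\Sigma)$ has a continuous nonelementary isometric action on a hyperbolic space $X$, and let $G$ act through $\Map(\Sigma)$. Fix $o\in X$ and write $|g|=d(o,go)$. By continuity, we can choose the compact piece $K$ so that $|u|\le1$ for all $u\in U$.

There is $t\in G$ such that
\[
D:=\liminf_{m,n\to\infty}\,(g_mo\,|\,tg_no)_o<\infty.
\]
Otherwise, the case $t=1$ would say that $(g_no)$ converges to a point of $\partial_\infty X$, and the general case would say that $G$ fixes this point. Let $F=\{\xi,t\xi,\eta\}$, and define $P$ and $H$ accordingly.

We first show that $Ho$ is bounded. Let $h\in H$. By Lemma~\ref{lemma:ns}, for all large $m$ and $n$, the homeomorphism $h$ is the identity on $g_mK$ and on $tg_nK$. So it lies in the conjugates of $U$ by $g_m$ and by $tg_n$, and it moves both $x=g_mo$ and $y=tg_no$ by at most $1$. Applied to $x,y,o,ho$, inequality \eqref{eq:four} gives
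\[
d(x,y)+|h|\le d(o,x)+d(o,y)+1+2\delta,
\]
that is, $|h|\le2(x|y)_o+1+2\delta$. Hence $|h|\le2D+1+2\delta$.

By Lemma~\ref{lemma:flux}, it follows that $|c|\le 2D+2+2\delta$ for every $c\in[P,P]$. For $f,g\in P$ we get
\[
d(go,fgo)=|f\cdot f^{-1}g^{-1}fg|\le|f|+2D+2+2\delta.
\]
Thus each $f\in P$ has bounded displacement on $Po$. By Lemma~\ref{lemma:dense}, the orbit $Go$ lies in a bounded neighborhood of $Po$. So each $f\in P$ has bounded displacement on $Go$, and therefore fixes the limit set of $G$ pointwise. This set has at least three points, so $Po$ is bounded. Then $Go$ is bounded too, a contradiction.
\end{proof}

\end{document}
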